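\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\Cl}{C^{*}_{\lambda}}
\newcommand{\Cr}{C^{*}_{\rho}}
\newcommand{\tO}{\widetilde{\Omega}}
\newenvironment{prf}{\noindent\textit{Proof.} }{\hfill $\Box$\medskip}

\title{Left and right Toeplitz algebras of submonoids of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer Li's question whether the left and the right reduced $C^{*}$-algebras of a cancellative semigroup can differ in $K$-theory or in nuclearity. We prove that any two unital UCT Kirchberg algebras are the left and the right algebra of a single submonoid of a group, and that the left algebra can be $\mathcal{O}_{\infty}$ while the right one is not exact. We also give a finitely presented monoid for which both $K$-theory and nuclearity differ, and a two-sided Ore monoid in a virtually abelian group for which the $K$-groups differ. The examples are obtained by comparing the order compactifications on the two sides.
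\end{abstract}

\noindent {\bf AMS Classification No. :} Primary 46L05, 46L80; Secondary 20M10, 22A22, 46L55.

\tableofcontents

\section{Introduction}

A cancellative monoid $P$ acts on $\ell^{2}(P)$ by isometries in two ways, namely $V_{p}\delta_{x}=\delta_{px}$ and $V'_{p}\delta_{x}=\delta_{xp}$. The $C^{*}$-algebras generated by these two families are denoted by $\Cl(P)$ and $\Cr(P)$. Their study by means of groupoids goes back to Muhly and Renault (\cite{MR}) and Nica (\cite{Nica}). Their $K$-theory was computed for a large class of monoids by Cuntz, Echterhoff and Li (\cite{CEL15}, \cite{CEL13}); see \cite{Li21} for an extension and \cite{Li17} for a survey.

The two algebras need not resemble each other. For the $ax+b$-semigroup of the ring of integers of a number field, one is purely infinite and the other has a character. Nevertheless their $K$-groups agree (\cite{CEL13}), and the same agreement has been observed in other examples. Nuclearity has behaved in the same way. For instance, both algebras are nuclear when $P$ embeds in an amenable group (\cite{Li17}). This led to the following problem, which is posed in the closing section of \cite{Li17}.

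\begin{quote}
\textit{Is there a cancellative semigroup $P$ such that $\Cl(P)$ and $\Cr(P)$ have different $K$-theory, or such that exactly one of them is nuclear?}
\end{quote}

To our knowledge, neither part has been answered. The closest work we know of is that of Dor-On and B.~Li (\cite{DL}) on a neighbouring problem from the same list. They construct a Nica-amenable submonoid of a group which embeds in no amenable group. Failure to embed in an amenable group is necessary for an example with asymmetric nuclearity.

We answer both parts, and show that the $K$-theory on one side imposes no condition at all on the other. All our monoids are submonoids of countable groups.
\begin{enumerate}
\item[(1)] For any two unital Kirchberg algebras $A$ and $B$ satisfying the UCT, there is a monoid $P$ with $\Cl(P)\cong A$ and $\Cr(P)\cong B$. If $K_{1}(A)$ and $K_{1}(B)$ are free, $P$ can be found inside the free group $\F_{2}$ (Thm. \ref{main}).
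\item[(2)] There is a submonoid $P$ of $\F_{2}$ with $\Cl(P)\cong\mathcal{O}_{\infty}$ and $\Cr(P)$ not nuclear. In a suitable larger group, $\Cr(P)$ can be made non-exact (Thm. \ref{nonexact}).
\item[(3)] There is a finitely presented monoid $P$ such that $\Cl(P)$ is nuclear with $K_{1}=0$, whereas $\Cr(P)$ is not nuclear and has $K_{1}\neq 0$ (Thm. \ref{fp}).
\item[(4)] There is a two-sided Ore submonoid $P$ of a virtually abelian group with $K_{1}(\Cl(P))=0$ and $K_{1}(\Cr(P))\cong\Z^{3}$ (Thm. \ref{ore}).
\end{enumerate}

Our starting point is the method of Sundar (\cite{Sundar}), which builds on \cite{MR} and \cite{HN}. One takes the closure of the translates of an Ore semigroup in the Fell topology, shows that the Toeplitz algebra is Morita equivalent to the crossed product of this space by the ambient group, and computes the $K$-theory of the crossed product. In this picture, $\Cl(P)$ is governed by the right translates of $P$ and $\Cr(P)$ by the left translates. Limits of the former and limits of the latter can have quite different stabilisers. This gives (4) and the failure of nuclearity in (3).

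For (1), we use the fact that the method applies to any \emph{subset} of a discrete group. With the Pimsner--Voiculescu sequence in the role that the Connes--Thom isomorphism plays in \cite{Sundar}, we find subsets whose Wiener--Hopf algebras have prescribed $K$-theory. We then encode the partial translations $b\mapsto g_{i}b$ of such a subset by relations $x_{i}'y_{b}=x_{i}y_{g_{i}b}$. On the left, $V_{x_{i}}^{*}V_{x_{i}'}$ recovers the whole partial translation. On the right, multiplication by $y_{b}$ involves only finitely many relations, and these leave no trace in $K$-theory. The two sides can therefore be prescribed separately.

Section 2 sets up the order compactification of a subset, and Section 3 treats the Ore example. Section 4 contains the $K$-theory computations for subsets of free groups. In Section 5, we collect two facts about normal forms. The main theorems are proved in Section 6, and the finitely presented example occupies Section 7.

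\section{The order compactification of a subset}

All groups are countable and discrete, with identity $e$ and with left and right regular representations $\lambda$ and $\rho$. We write $\F(Q)$ and $\Z^{(Q)}$ for the free group and the free abelian group on a set $Q$, and $\clk$ for the compact operators on the Hilbert space at hand. If $P$ is a submonoid of a group, inversion gives
\[
\Cr(P)\cong\Cl(P^{-1}).
\]

Let $S$ be a non-empty subset of a group $G$. For $g\in G$, let $w_{g}$ be the compression of $\lambda_{g}$ to $\ell^{2}(S)$. The \emph{Wiener--Hopf algebra} $W(S)$ is the $C^{*}$-algebra generated by all the $w_{g}$. If $P$ is a submonoid, then $V_{p}^{*}V_{q}=w_{p^{-1}q}$ for $p,q\in P$. Hence $\Cl(P)\subset W(P)$, with equality when $G=P^{-1}P$.

The Fell topology on the subsets of $G$ is the product topology of $\{0,1\}^{G}$. Put
\[
\tO_{S}:=\overline{\{Sg:g\in G\}}\setminus\{\emptyset\},\qquad \Omega_{S}:=\{X\in\tO_{S}:e\in X\}.
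\]
We call the compact open set $\Omega_{S}$ the \emph{order compactification} of $S$. The group $G$ acts on $C_{0}(\tO_{S})$ by $(g\cdot f)(X)=f(Xg)$. If $G=PP^{-1}$ and $S=P^{-1}$, these are the spaces of \cite{Sundar}, and the next proposition is contained in Section 7 there. The semigroup structure is not needed for it.

\begin{ppsn}
\label{morita}
The algebra $W(S)$ is the full corner of $C_{0}(\tO_{S})\rtimes_{red}G$ given by the projection $1_{\Omega_{S}}$.
\end{ppsn}
\begin{prf}
Send $f\in C_{0}(\tO_{S})$ to the function $x\mapsto f(Sx^{-1})$ on $G$. This is an equivariant embedding in $\ell^{\infty}(G)$ which takes $1_{\Omega_{S}}$ to $1_{S}$. Together with $\lambda$, it gives the representation of the reduced crossed product induced from the point $S$. That representation is faithful, because the orbit of $S$ is dense.

The translates of $\Omega_{S}$ cover $\tO_{S}$ and separate its points. So the corner is full, and the functions $1_{gS}$ generate $C_{0}(\tO_{S})$. The corner is therefore generated by the operators $1_{S}\lambda_{g}1_{S}=w_{g}$ and $1_{S}1_{gS}=w_{g}w_{g}^{*}$.
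\end{prf}

Stabilisers in $\Omega_{P}$ obstruct nuclearity even when $\Cl(P)$ is smaller than $W(P)$.

\begin{lmma}
\label{stabiliser}
Let $P$ be a submonoid of $G$ and let $X\in\Omega_{P}$. Suppose that $h_{1},\dots,h_{n}\in P^{-1}P$ satisfy $Xh_{i}=X$. If $\Cl(P)$ is nuclear, then the group $H$ generated by the $h_{i}$ is amenable.
\end{lmma}
\begin{prf}
We may assume that the $h_{i}$ form a symmetric set. Take the representation of $C_{0}(\tO_{P})\rtimes_{red}G$ on $\ell^{2}(G)$ induced from $X$, and compress it to $\ell^{2}(H)$. The resulting map sends $f\lambda_{g}$ to $f(X)\lambda_{g}$ if $g\in H$, and to $0$ otherwise. It restricts to a unital completely positive map $\Phi:\Cl(P)\to\Cl(H)$ with $\Phi(w_{h_{i}})=\lambda_{h_{i}}$.

The map $x\otimes y\mapsto\Phi(x)y$ is contractive on $\Cl(P)\otimes_{\max}\Cr(H)$, and by nuclearity this is the minimal tensor product. Since $\lambda_{h}\rho_{h}\delta_{e}=\delta_{e}$, we get
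\[
n\leq\Big\|\sum_{i}w_{h_{i}}\otimes\rho_{h_{i}}\Big\|\leq\Big\|\sum_{i}\lambda_{h_{i}}\otimes\rho_{h_{i}}\Big\|=\Big\|\sum_{i}\rho_{h_{i}}\Big\|.
\]
The last step is Fell's absorption principle. By Kesten's criterion, $H$ is amenable.
\end{prf}

\section{The Ore case}

Let $\Gamma\cong\Z/2*\Z/2$ be the group of maps $x\mapsto\pm x+m$ of $\Z$, and let $s_{1},s_{2}$ be two reflections which generate it. We use the standard facts that $K_{1}(C^{*}(\Gamma))=0$ and that $K_{0}(C^{*}(\Gamma))$ is free on $[1],[p_{1}],[p_{2}]$, where $p_{i}=(1+s_{i})/2$.

Let $G:=\Gamma\times\Z$. For a non-empty proper subset $S\subset\Gamma$, put
\[
P_{S}:=\{(e,0)\}\cup(S\times\{1\})\cup(\Gamma\times\{2,3,\dots\}).
\]
This is a monoid with $P_{S}^{-1}P_{S}=P_{S}P_{S}^{-1}=G$. The automorphism $(g,n)\mapsto(g,-n)$ takes $P_{S}^{-1}$ to $P_{S^{-1}}$. Hence $\Cr(P_{S})\cong\Cl(P_{S^{-1}})$.

\begin{lmma}
\label{oresequence}
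Suppose that $H:=\{g\in\Gamma:Sg=S\}$ has finite index in $\Gamma$. Let $j_{*}$ be the map on $K_{0}$ induced by the inclusion $C^{*}(\Gamma)\subset C(H\backslash\Gamma)\rtimes\Gamma$. Then there is an exact sequence
\[
0\to K_{1}(C^{*}(H))\to K_{1}(\Cl(P_{S}))\to\ker j_{*}\to0.
\]
\end{lmma}
\begin{prf}
Let $Y$ be the closure of $\{P_{S}(g,0):g\in\Gamma\}$. It consists of a free $\Gamma$-orbit of isolated points and of the finite orbit
\[
\big\{(Sg\times\{1\})\cup(\Gamma\times\{2,3,\dots\}):g\in\Gamma\big\}\cong H\backslash\Gamma.
\]
Deleting the level $\Gamma\times\{0\}$ is an equivariant retraction of $Y$ onto the finite orbit. So $I:=C(Y)\rtimes\Gamma$ is a split extension of $C(H\backslash\Gamma)\rtimes\Gamma$ by $\clk$. It follows that $K_{1}(I)\cong K_{1}(C^{*}(H))$, and that $K_{0}(C^{*}(\Gamma))\to K_{0}(I)$ has the same kernel as $j_{*}$.

The compact sets $Y(e,n)$, $n\in\Z$, are disjoint. They converge to the point $\emptyset$ as $n\to+\infty$ and to the point $G$ as $n\to-\infty$. Therefore $\tO_{P_{S}}=(Y\times\Z)\cup\{G\}$, and we have an extension
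\[
0\to I\otimes\clk\to C_{0}(\tO_{P_{S}})\rtimes G\to C^{*}(\Gamma)\otimes C(\mathbb{T})\to0.
\]
The projection $\tO_{P_{S}}\to\Z\cup\{-\infty\}$ is continuous, proper and equivariant. It maps the stabilised Toeplitz extension, tensored with $C^{*}(\Gamma)$, into the extension above, and induces the identity on the quotients.

By naturality, the exponential map factors through $K_{1}(C^{*}(\Gamma))=0$, and the index map is the composite
\[
K_{1}(C^{*}(\Gamma)\otimes C(\mathbb{T}))\cong K_{0}(C^{*}(\Gamma))\to K_{0}(I).
\]
Now apply the six-term sequence and Proposition \ref{morita}.
\end{prf}

\begin{thm}
\label{ore}
Let $S:=\{g\in\Gamma:g(0)\equiv0,1\textrm{ or }3\pmod 7\}$ and $P:=P_{S}$. Then $K_{1}(\Cl(P))=0$ and $K_{1}(\Cr(P))\cong\Z^{3}$.
\end{thm}
\begin{prf}
The cyclic gaps of $\{0,1,3\}\subset\Z/7$ are $1$, $2$ and $4$. Hence no reflection and no non-trivial rotation of $\Z/7$ preserves this set. It follows that $Sg=S$ if and only if $g(0)\equiv0\pmod 7$, and that $gS=S$ if and only if $g$ is a translation by a multiple of $7$.

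For the set $S$, we thus have $H\cong\Gamma$, so $K_{1}(C^{*}(H))=0$. Represent $C(H\backslash\Gamma)\rtimes\Gamma$ on $\ell^{2}(\Z/7)$, twisting the permutation action by a character $\chi$ of $\Gamma$. Each reflection has exactly one fixed point in $\Z/7$. So the class $n_{0}[1]+n_{1}[p_{1}]+n_{2}[p_{2}]$ has rank
\[
7n_{0}+n_{1}\frac{7+\chi(s_{1})}{2}+n_{2}\frac{7+\chi(s_{2})}{2}
\]
in this representation. If the rank vanishes for all four characters, then every $n_{i}$ is $0$. Thus $j_{*}$ is injective, and $K_{1}(\Cl(P))=0$.

For the set $S^{-1}$, we have $H\cong\Z$. Then $K_{1}(C^{*}(H))\cong\Z$, and $j_{*}:\Z^{3}\to\Z$ is non-zero on $[1]$. Lemma \ref{oresequence} gives $K_{1}(\Cr(P))\cong\Z^{3}$.
\end{prf}

\begin{rmrk}\rm
Nuclearity cannot differ for a two-sided Ore monoid. In that case $G$ is a fixed point of both compactifications, so each algebra is nuclear exactly when $G$ is amenable.
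\end{rmrk}

\section{$K$-group computations}

Let $\Sigma$ be a countable alphabet and put $\Sigma_{*}:=\Sigma\sqcup\{*\}$. For a word $z$, let $\iota(z)$ be its first letter, with $\iota(z)=*$ if $z$ is empty. Suppose that a set $F_{\ell}\subset\Sigma_{*}$ is given for each $\ell\in\Sigma$. Let $N$ be the smallest set of words which contains the empty word, and which contains $\ell z$ whenever $z\in N$ and $\iota(z)\in F_{\ell}$. If $\iota:N\to\Sigma_{*}$ is onto, we call $N$ a \emph{Markov set}. We regard it as a subset of $\F(\Sigma)$.

Let $\delta_{\ell}$ and $\chi_{\ell}$ be the indicator functions of $\{\ell\}$ and $F_{\ell}$. Let $\clr$ be the ring of integer valued functions on $\Sigma_{*}$ generated by these functions and the constant $1$. Composing with $\iota$ and extending by zero, we view the elements of $\clr$ as functions on $\F(\Sigma)$. Then
\[
\delta_{\ell}=1_{N\cap\ell N},\qquad\chi_{\ell}=1_{N\cap\ell^{-1}N},\qquad\delta_{\ell}=\ell\cdot\chi_{\ell}.
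\]
The following is a variant of the formula of Exel and Laca (\cite{EL}). We derive it from Proposition \ref{morita}.

\begin{ppsn}
\label{markov}
Let $N$ be a Markov set. Then $W(N)$ is generated by $1$ and the operators $w_{\ell}$, $\ell\in\Sigma$. It is nuclear and satisfies the UCT. Define $\partial:\Z^{(\Sigma)}\to\clr$ by $\partial\ell=\delta_{\ell}-\chi_{\ell}$. Then
\[
K_{0}(W(N))\cong\operatorname{coker}\partial,\qquad K_{1}(W(N))\cong\ker\partial,
\]
and the class of a projection $f\in\clr$ corresponds to the coset of $f$.
\end{ppsn}
\begin{prf}
Write $G=\F(\Sigma)$. The set $N$ is closed under deleting first letters, and the following two observations are immediate.
\begin{enumerate}
\item[(a)] The set $N\cap gN$ is empty unless the reduced form of $g$ is $\mu\nu^{-1}$ with $\mu,\nu$ positive words. In that case $N\cap gN\subset\mu N$ and $w_{g}=w_{\mu}w_{\nu}^{*}$. Also $w_{\mu}$ is the product of the operators $w_{\ell}$ along $\mu$.
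\item[(b)] If $f\in\clr$ and $\mu$ is a positive word with last letter $\ell$, then the function $z\mapsto f(\mu z)$ on $N$ is an integer multiple of $\chi_{\ell}$.
\end{enumerate}
The first assertion follows from (a). We have $w_{\ell}^{*}w_{\ell}=\chi_{\ell}$, $w_{\ell}^{*}w_{k}=0$ for $k\neq\ell$, and $fw_{\ell}=f(\ell)w_{\ell}$ for $f\in\clr$. So $W(N)$ is the closed span of the operators $w_{\mu}fw_{\nu}^{*}$.

Word length defines a circle action, whose fixed point algebra is the closed span of the terms with $|\mu|=|\nu|$. By the same relations, finitely many such terms generate a finite dimensional algebra. Thus the fixed point algebra is AF, and $W(N)$ is nuclear (Thm. 4.5.2, \cite{BO}). By Proposition \ref{morita}, $W(N)$ is the reduced algebra of the \'etale groupoid $(\tO_{N}\rtimes G)|_{\Omega_{N}}$. This groupoid is therefore amenable (Thm. 5.6.18, \cite{BO}), and the UCT follows from \cite{Tu}.

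Let $M:=C_{c}(\tO_{N},\Z)$, which is the ring generated by the translates of $1_{N}$. Since $\tO_{N}$ is totally disconnected, Proposition \ref{morita} and the Pimsner--Voiculescu sequence for free groups (\cite{PV}) give $K_{i}(W(N))\cong H_{i}(G,M)$ for $i=0,1$. By the long exact sequence in group homology, it is enough to prove that
\[
0\to\Z G\otimes\Z^{(\Sigma)}\xrightarrow{\ d\ }\Z G\otimes\clr\to M\to0
\]
is exact. Here $d(g\otimes\ell)=g\otimes\delta_{\ell}-g\ell\otimes\chi_{\ell}$, and the second map sends $g\otimes f$ to $g\cdot f$. The composite is zero.

Let $f,f'\in\clr$ and let $g=\mu\nu^{-1}$ be as in (a). Then $f\,(g\cdot f')$ is the translate by $\mu$ of the function $z\mapsto f(\mu z)f'(\nu z)$ on $N$, which lies in $\clr$ by (b). So the image of the second map is a ring, and hence it is all of $M$.

Think of $g\otimes\ell$ as the edge of the Cayley tree which joins $g$ to $g\ell$. A finite non-empty set of edges has a vertex which meets only one of them. As $\delta_{\ell}$ and $\chi_{\ell}$ are non-zero, $d$ is injective.

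Finally, suppose that $\sum_{g\in T}g\cdot f_{g}=0$, where $T$ is a finite subtree. We show by induction on $|T|$ that $\sum g\otimes f_{g}$ is in the image of $d$. This is clear if $|T|=1$. Otherwise we may translate so that $e$ is a leaf of $T$. There are two cases.
\begin{itemize}
\item The neighbour of $e$ is a letter $\ell$. Then every other $g\in T$ begins with $\ell$. By (a), $f_{e}$ vanishes on the words which do not begin with $\ell$, so it is a multiple of $\delta_{\ell}$.
\item The neighbour of $e$ is $\ell^{-1}$. Then every other $g\in T$ with $N\cap gN\neq\emptyset$ is the inverse of a positive word ending in $\ell$. By (b), $f_{e}$ is a multiple of $\chi_{\ell}$.
\end{itemize}
In both cases, subtracting a multiple of the image of the edge at $e$ removes the leaf.
\end{prf}

The next lemma is similar to Szyma\'nski's range result for graph algebras (\cite{Sz}). We need to control the class of a rank one projection as well.

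\begin{lmma}
\label{range}
Let $M_{0},M_{1}$ be countable abelian groups with $M_{1}$ free, and let $u\in M_{0}$. There is a Markov set $N$ such that $\clk\subset W(N)$ and $K_{i}(W(N))\cong M_{i}$, with the rank one projections corresponding to $u$.
\end{lmma}
\begin{prf}
Choose countably infinite sets $I,J$ and a map $\varphi:\Z^{(J)}\to\Z^{(I)}$ with kernel $M_{1}$ and cokernel $M_{0}$, such that some basis element $*\in I$ represents $u$.

For each $i\in I$, adjoin an element $\bar{i}$ to $I$ and an element $r_{i}$ to $J$, and set $\varphi(r_{i})=i+\bar{i}$. This changes neither the kernel nor the cokernel. Add to each old basis element $j$ a finite sum of the $r_{i}$, so that $\varphi(j)$ has non-negative coefficients. Then add $r_{*}$ to every basis element other than $r_{*}$. After these changes of basis, $\varphi(j)=\sum_{i}\varphi_{ij}\,i$ with $\varphi_{ij}\geq0$ and $\varphi_{*j}\geq1$.

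Fix an element $\infty\neq*$ of $I$, and identify $J$ with $I\setminus\{*,\infty\}$ by any bijection. Let $\Sigma:=J\sqcup\{c_{i,n}:i\in I,\ n\geq1\}$, and put
\[
F_{c_{i,n}}:=\{i\}\ \ (i\neq\infty),\qquad F_{c_{\infty,n}}:=\Sigma_{*},\qquad F_{j}:=\{j\}\cup\{c_{i,n}:i\in I,\ n\leq\varphi_{ij}\}.
\]
The words $c_{*,n}$, $c_{\infty,n}$, $jc_{*,1}$ and $c_{j,n}jc_{*,1}$ lie in $N$, so $N$ is a Markov set. The function $\delta_{*}:=\chi_{c_{*,1}}$ is the projection onto the empty word. Hence $\clk\subset W(N)$.

Write $\delta_{\infty}:=1$. Then $\clr$ is freely spanned by the $\delta_{i}$, $i\in I$, and the $\delta_{c_{i,n}}$. We have $\partial c_{i,n}=\delta_{c_{i,n}}-\delta_{i}$. Once the $\delta_{c_{i,n}}$ are eliminated by these relations, $\partial$ becomes $-\varphi$. The lemma follows from Proposition \ref{markov}.
\end{prf}

To reach groups $M_{1}$ which are not free, we enlarge the class of algebras slightly.

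\begin{dfn}\rm
Let $B$ be a non-empty subset of a group $H$. A \emph{translation algebra over $H$} is a $C^{*}$-algebra $D$ on $\ell^{2}(B)$ which is generated by $1$, $\clk$ and a sequence of partial isometries $\lambda_{h_{n}}1_{U_{n}}$, where $h_{n}\in H$ and $U_{n}\cup h_{n}U_{n}\subset B$. We write $\varepsilon\in K_{0}(D)$ for the class of a rank one projection.
\end{dfn}

The basic example is $W(B)+\clk$.

\begin{ppsn}
\label{allgroups}
Let $M_{0},M_{1}$ be countable abelian groups and let $u\in M_{0}$. There is a nuclear translation algebra $D$ which satisfies the UCT and has
\[
(K_{0}(D),\varepsilon,K_{1}(D))\cong(M_{0},u,M_{1}).
\]
If $M_{1}$ is free, $D$ can be taken over a free group.
\end{ppsn}
\begin{prf}
The last statement is Lemma \ref{range}. In general, use that lemma to choose Markov sets $N_{i}\subset G_{i}$, $i=0,1,2$, for the triples $(M_{0},u,0)$, $(M_{1},0,0)$ and $(0,0,\Z)$ respectively. By the K\"unneth formula, $C:=W(N_{1})\otimes W(N_{2})$ has $K_{0}(C)=0$ and $K_{1}(C)\cong M_{1}$. In $H:=G_{0}\times(G_{1}\times G_{2})\times\Z$, let
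\[
B:=\big(N_{0}\times\{e\}\times\{0\}\big)\cup\big(\{e\}\times(N_{1}\times N_{2})\times\{1,2,\dots\}\big).
\]
Then $D:=\big(W(N_{0})\oplus(C\otimes1)\big)+\clk$ is a translation algebra on $\ell^{2}(B)$. Its ideal $W(N_{0})+\clk$ has $W(N_{0})$ as a full corner. Since $C\otimes1$ contains no non-zero compact operator, the quotient by this ideal is $C$, and the extension splits. All the assertions follow.
\end{prf}

\section{Normal forms}

\subsection{Blocks}

Let $H$ be a group and $Q$ a set of symbols. A \emph{block} is an element $phq^{-1}\neq e$ of $H*\F(Q)$, where $p,q\in Q$ and $h\in H$. We say that it starts at $p$, ends at $q$ and has label $h$. A sequence of blocks is \emph{linked} if each term ends where the next one starts.

Consider a product of blocks in which no two neighbours are linked. No cancellation occurs in it, so by the normal form theorem for free products it determines its factors. This is the familiar normal form in the universal monoid of a category. Cutting a word into its maximal linked pieces gives the following.

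\begin{lmma}
\label{blocks}
Let $\Sigma$ be an alphabet whose letters are blocks, and let $N$ be the set of words which avoid a given set of two-letter words. Suppose that the non-empty linked words in $N$ represent distinct non-trivial elements of $H*\F(Q)$. Then distinct words in $N$ represent distinct elements.
\end{lmma}

\subsection{Operators acting on the first letter}

Let a countable alphabet $\Sigma$ be partitioned into non-empty classes $\Sigma_{v}$, $v\in\Lambda$. For each $v$, let $L_{v}\subset\Sigma$ be given. Let $N$ be the set of words in which no letter of $\Sigma_{v}$ is immediately followed by a letter of $L_{v}$. Let $T_{\ell}$ be the operator on $\ell^{2}(N)$ which prefixes $\ell$ when the result lies in $N$, and gives $0$ otherwise.

Let $\xi_{0}$ be the basis vector of the empty word, and let $N_{v}$ be the set of words in $N$ which do not begin with a letter of $L_{v}$. Then
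\[
\ell^{2}(N)=\C\xi_{0}\oplus\bigoplus_{v}\ell^{2}(\Sigma_{v})\otimes\ell^{2}(N_{v}).
\]
Let $C$ be a separable $C^{*}$-algebra on $\ell^{2}(\Sigma)$ which preserves each $\ell^{2}(\Sigma_{v})$. Assume that $C$ contains the projections $1_{L_{v}}$ and the algebra $J:=\bigoplus_{v}\clk(\ell^{2}(\Sigma_{v}))$. Let $C$ act on $\ell^{2}(N)$ through the first letter, and as $0$ on $\xi_{0}$. Then $C^{+}:=C+\C1$ is $C$ with a new unit adjoined.

We denote by $\cla$ the $C^{*}$-algebra generated by $C^{+}$ and the $T_{\ell}$, and by $\varepsilon_{v}\in K_{0}(C)$ the class of a rank one projection on $\ell^{2}(\Sigma_{v})$. This is a variant of a construction of Kumjian (\cite{Ku}), in which the coefficient algebra contains no compact operators.

\begin{ppsn}
\label{firstletter}
The algebra $\cla$ has the following properties.
\begin{enumerate}
\item[(1)] It is nuclear if and only if $C$ is. If $C$ is nuclear and satisfies the UCT, then $\cla$ satisfies the UCT.
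\item[(2)] Put $\kappa(v):=\varepsilon_{v}-[1]+[1_{L_{v}}]$. There is an exact sequence
\[
0\to K_{1}(C)\to K_{1}(\cla)\to\Z^{(\Lambda)}\xrightarrow{\ \kappa\ }K_{0}(C^{+})\to K_{0}(\cla)\to0.
\]
\item[(3)] Suppose that there are distinct letters $z_{1},z_{2},\dots$, each of which forms a class $v$ with $L_{v}=\emptyset$. Suppose also that the diagonal entries at $z_{n}$ of each element of $C$ tend to $0$. Then $\cla$ is simple and purely infinite.
\end{enumerate}
\end{ppsn}
\begin{prf}
For $\ell\in\Sigma_{v}$ and $c\in C$, we have $T_{\ell}^{*}T_{\ell}=1-1_{L_{v}}$ and $cT_{\ell}=\sum_{k\in\Sigma_{v}}c_{k\ell}T_{k}$. The sum converges in norm, because the $T_{k}$ have orthogonal ranges. So the closed span $\cle$ of the sets $T_{\ell}C^{+}$ is a correspondence over $C^{+}$. The algebra $\cla$ is the closed span of the elements $T_{\mu}aT_{\nu}^{*}$, where $a\in C^{+}$ and $\mu,\nu$ are words. Word length gives a gauge action on $\cla$.

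Let $\phi$ be the left action on $\cle$, and identify $\clk(\cle)$ with the closed span of $\cle\cle^{*}$. Let $J_{\cle}$ be the ideal of those $a\in C^{+}$ for which $\phi(a)$ is compact and $a\ker\phi=0$. We use the following results of Katsura (\cite{Ka}, Prop. 3.3, Thm. 6.4, Cor. 7.4, Thm. 8.6 and Prop. 8.8), which extend those of Pimsner (\cite{Pi}).
\begin{itemize}
\item One has $C^{+}\cap\clk(\cle)\subset J_{\cle}$. If equality holds, then $\cla$ is the Cuntz--Pimsner algebra $\mathcal{O}_{\cle}$.
\item If $C^{+}$ is nuclear, so is $\mathcal{O}_{\cle}$. If in addition $C^{+}$ and $J_{\cle}$ satisfy the UCT, so does $\mathcal{O}_{\cle}$.
\item The maps $K_{*}(J_{\cle})\to K_{*}(C^{+})\to K_{*}(\mathcal{O}_{\cle})$ fit into a six-term exact sequence. The first of them sends the class of a projection $p\in J_{\cle}$ to $[p]-[p\cle]$.
\end{itemize}

The matrix units of $J$ are the operators $T_{\ell}T_{k}^{*}$ with $\ell,k$ in the same class. Hence $J\subset C^{+}\cap\clk(\cle)\subset J_{\cle}$. Conversely, let $a\in J_{\cle}$. On non-empty words, $a$ agrees with an element of $\clk(\cle)$. So its restriction to the words of length one is compact, and is therefore given by an element $j\in J$. Now $a-j\in J_{\cle}\cap\ker\phi=0$. Thus $J_{\cle}=J$ and $\cla\cong\mathcal{O}_{\cle}$. For $p=T_{\ell}T_{\ell}^{*}$ with $\ell\in\Sigma_{v}$, we have $p\cle=T_{\ell}C^{+}\cong(1-1_{L_{v}})C^{+}$. This gives (2).

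For (1), it remains to show that $C$ is nuclear if $\cla$ is. The algebra $C^{+}$ acts faithfully on the words of length at most one. Take the direct sum of the compressions of $\cla$ to $\C\xi_{0}$ and to the spaces $\ell^{2}(\Sigma_{v})$ of one-letter words. This map fixes $C^{+}$, and it sends $T_{\mu}aT_{\nu}^{*}$ into $J$ unless both $\mu$ and $\nu$ are empty. So it is a conditional expectation onto $C^{+}$, and the claim follows.

Under the hypothesis of (3), we have $T_{z_{n}}^{*}xT_{z_{n}}\to\langle x\xi_{0},\xi_{0}\rangle1$ in norm for $x=T_{\mu}aT_{\nu}^{*}$, and hence for all $x\in\cla$. Let $x\geq0$ be non-zero. As $\xi_{0}$ is cyclic, there is $y\in\cla$ with $\langle y^{*}xy\xi_{0},\xi_{0}\rangle=1$. Then $T_{z_{n}}^{*}y^{*}xyT_{z_{n}}$ is invertible for large $n$. Since $\cla\neq\C$, it is simple and purely infinite.
\end{prf}

\section{The general case}

We now show that any two translation algebras can be placed on the two sides of one monoid.

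\begin{thm}
\label{transfer}
Let $D_{1}$ and $D_{2}$ be translation algebras over $H_{1}$ and $H_{2}$. There is a submonoid $P$ of $H_{1}*H_{2}*\F_{\infty}$ such that the algebras $A_{1}:=\Cl(P)$ and $A_{2}:=\Cr(P)$ satisfy the following for $k=1,2$.
\begin{enumerate}
\item[(1)] $A_{k}$ is simple and purely infinite, and contains a copy of $D_{k}$.
\item[(2)] $(K_{0}(A_{k}),[1],K_{1}(A_{k}))\cong(K_{0}(D_{k}),\varepsilon,K_{1}(D_{k}))$.
\item[(3)] $A_{k}$ is nuclear if and only if $D_{k}$ is. If $D_{k}$ is nuclear and satisfies the UCT, then $A_{k}$ satisfies the UCT.
\end{enumerate}
\end{thm}
\begin{prf}
\textit{Step 1: Separating the generators.} Let $D$ be a translation algebra on $B\subset H$, with generators $\theta_{n}=\lambda_{h_{n}}1_{U_{n}}$ for $n\geq1$. Adjoin free generators $u_{n},v_{n}$ to $H$ to get a group $H'$, and put
\[
B':=\bigcup_{n}(v_{n}B\cup u_{n}U_{n}).
\]
Let $(g_{i})_{i\in I}$ be the family consisting of the elements
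\[
v_{n+1}v_{n}^{-1},\qquad v_{n}u_{n}^{-1},\qquad v_{n}h_{n}u_{n}^{-1}\qquad(n\geq1).
\]
None of them is trivial. The set $E_{i}:=B'\cap g_{i}^{-1}B'$ equals $v_{n}B$ in the first case and $u_{n}U_{n}$ in the other two. Therefore
\begin{equation}
\label{finite}
\textrm{each $b\in B'$ lies in $E_{i}$ for at most two indices $i$.}
\end{equation}

Let $d_{i}$ be the compression of $\lambda_{g_{i}}$ to $\ell^{2}(B')$, and let $D'$ be generated by $\clk$ and the $d_{i}$. View $\ell^{2}(B')$ as a subspace of $\ell^{2}(B)\otimes\ell^{2}(\{u_{n},v_{n}:n\geq1\})$. In terms of matrix units, the $d_{i}$ are
\[
1\otimes e_{v_{n+1},v_{n}},\qquad1_{U_{n}}\otimes e_{v_{n},u_{n}},\qquad\theta_{n}\otimes e_{v_{n},u_{n}}.
\]
Hence $D'\subset D\otimes\clk$, and $1\otimes e_{v_{1},v_{1}}$ is a full projection of $D'$ whose corner is $D$. So $D$ and $D'$ have the same $K$-theory, with the same class $\varepsilon$. Moreover one is nuclear, or satisfies the UCT, exactly when the other does.

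\medskip
\textit{Step 2: The monoid.} Take symbols $q$, $r$ and $p_{i}$ for $i\in I$. Define the blocks
\[
x_{i}:=p_{i}q^{-1},\qquad x_{i}':=p_{i}g_{i}q^{-1},\qquad y_{b}:=qbr^{-1}\quad(b\in B').
\]
They satisfy $x_{i}'y_{b}=x_{i}y_{g_{i}b}$ for $b\in E_{i}$. Forbid the words $x_{i}'y_{b}$ with $b\in E_{i}$. The linked words which remain are the single letters, the words $x_{i}y_{b}=p_{i}br^{-1}$, and the words $x_{i}'y_{b}=p_{i}(g_{i}b)r^{-1}$ with $g_{i}b\notin B'$. They represent distinct non-trivial elements.

Carry this out for $D_{1}$ and for $D_{2}$, with disjoint sets of symbols. For $D_{1}$, we keep the notation above. For $D_{2}$, we use indices $j$ and $c$ in place of $i$ and $b$, and we write $\bar{x}_{j},\bar{x}_{j}',\bar{y}_{c}$ for the \emph{inverses} of the blocks. Take also blocks $z_{1},z_{2},\dots$, each with trivial label and with two new symbols of its own. Let $P$ be the monoid generated by
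\[
\Sigma:=\{x_{i},\ x_{i}',\ y_{b},\ \bar{x}_{j},\ \bar{x}_{j}',\ \bar{y}_{c},\ z_{n}\}.
\]
It lies in $H_{1}*H_{2}*\F_{\infty}$. The monoid $P^{-1}$ arises from the same construction with $D_{1}$ and $D_{2}$ interchanged. So it is enough to treat $A_{1}$.

In $P$, we have
\begin{equation}
\label{relations}
x_{i}'y_{b}=x_{i}y_{g_{i}b}\quad(b\in E_{i}),\qquad\bar{y}_{c}\bar{x}_{j}'=\bar{y}_{g_{j}c}\bar{x}_{j}\quad(c\in E_{j}).
\end{equation}
Let $N$ be the set of words which avoid the left hand sides. Occurrences of left hand sides in a word cannot overlap, and replacing them by the right hand sides creates no new occurrence. Thus every element of $P$ is represented by a word in $N$. This word is unique by Lemma \ref{blocks}. We identify $\ell^{2}(P)$ with $\ell^{2}(N)$.

\medskip
\textit{Step 3: The left algebra.} We are in the setting of Section 5.2. The letters $y_{b}$ form one class, denoted by $y$, and every other letter forms a class by itself. The only sets $L_{v}$ which can be non-empty are
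\[
L_{x_{i}'}=\{y_{b}:b\in E_{i}\},\qquad L_{\bar{y}_{c}}=\{\bar{x}_{j}':c\in E_{j}\}.
\]
Let $C:=D_{1}'\oplus c_{0}(\Sigma\setminus\Sigma_{y})$. The projection onto $L_{x_{i}'}$ is $d_{i}^{*}d_{i}$, and $L_{\bar{y}_{c}}$ is finite by (\ref{finite}). So both projections lie in $C$.

We claim that $A_{1}=\cla$. By (\ref{relations}),
\[
V_{x_{i}'}=T_{x_{i}'}+T_{x_{i}}d_{i},\qquad V_{\bar{y}_{c}}=T_{\bar{y}_{c}}+\sum_{j:\,c\in E_{j}}T_{\bar{y}_{g_{j}c}}T_{\bar{x}_{j}}T_{\bar{x}_{j}'}^{*},
\]
and $V_{\ell}=T_{\ell}$ for all other letters. The sum is finite, so $A_{1}\subset\cla$. Conversely,
\[
d_{i}=V_{x_{i}}^{*}V_{x_{i}'},\qquad T_{x_{i}'}=V_{x_{i}'}-V_{x_{i}}d_{i},\qquad T_{\bar{y}_{c}}=V_{\bar{y}_{c}}\Big(1-\sum_{j:\,c\in E_{j}}V_{\bar{x}_{j}'}V_{\bar{x}_{j}'}^{*}\Big).
\]
Hence $A_{1}$ contains all the $T_{\ell}$, and therefore $J$. As $J$ and the $d_{i}$ generate $C$, the claim follows.

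Assertions (1) and (3) now follow from Step 1 and Proposition \ref{firstletter}. For (2), write
\[
K_{0}(C^{+})=K_{0}(D_{1}')\oplus L,\qquad L:=\Z[1]\oplus\bigoplus_{\ell\notin\Sigma_{y}}\Z\varepsilon_{\ell}.
\]
The component of $\kappa$ in $L$ is given by
\[
y\mapsto-[1],\qquad\bar{y}_{c}\mapsto\varepsilon_{\bar{y}_{c}}-[1]+\sum_{j:\,c\in E_{j}}\varepsilon_{\bar{x}_{j}'},
\]
and by $\ell\mapsto\varepsilon_{\ell}-[1]$ for the remaining classes. This is an isomorphism of $\Z^{(\Lambda)}$ onto $L$. So $\kappa$ is injective, and its image is a complement to $K_{0}(D_{1}')$. By Proposition \ref{firstletter}, the inclusion $D_{1}'\subset A_{1}$ induces an isomorphism in $K$-theory. It takes $\varepsilon$ to $[1]$, since $\kappa(y)=\varepsilon-[1]$.
\end{prf}

A Kirchberg algebra is a separable, nuclear, simple and purely infinite $C^{*}$-algebra. By the Kirchberg--Phillips theorem (\cite{Ph}), unital Kirchberg algebras satisfying the UCT are classified by the triple $(K_{0},[1],K_{1})$.

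\begin{thm}
\label{main}
Let $A$ and $B$ be unital Kirchberg algebras satisfying the UCT. There is a submonoid $P$ of a countable group such that
\[
\Cl(P)\cong A\qquad\textrm{and}\qquad\Cr(P)\cong B.
\]
If $K_{1}(A)$ and $K_{1}(B)$ are free, then $P$ can be taken inside $\F_{2}$.
\end{thm}
\begin{prf}
Choose $D_{1}$ and $D_{2}$ by Proposition \ref{allgroups}, with the invariants of $A$ and $B$. Apply Theorem \ref{transfer} and the classification theorem. If both $K_{1}$-groups are free, we can take $H_{1}$ and $H_{2}$ free. Then $H_{1}*H_{2}*\F_{\infty}$ is a countable free group, and so embeds in $\F_{2}$.
\end{prf}

\begin{thm}
\label{nonexact}
Let $H$ be a countable group. There is a submonoid $P$ of $H*\F_{\infty}$ with the following properties: $\Cl(P)\cong\mathcal{O}_{\infty}$, the algebra $\Cr(P)$ contains $C^{*}_{red}(H)$, and $\Cr(P)$ is nuclear if and only if $H$ is amenable.

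In particular, $\Cl(P)\cong\mathcal{O}_{\infty}$ holds for some $P\subset\F_{2}$ with $\Cr(P)$ not nuclear, and for some submonoid $P$ of a group with $\Cr(P)$ not exact.
\end{thm}
\begin{prf}
In Theorem \ref{transfer}, take $D_{1}=\C$ over the trivial group, and take $D_{2}=W(H)+\clk=C^{*}_{red}(H)+\clk$. Then $\Cl(P)$ is a UCT Kirchberg algebra with invariant $(\Z,1,0)$, so it is $\mathcal{O}_{\infty}$. The algebra $D_{2}$ is nuclear exactly when $H$ is amenable.

For the last statement, take first $H=\F_{2}$, and then a non-exact group $H$ (see \cite{Os}). Recall that exactness passes to subalgebras.
\end{prf}

\section{A finitely presented monoid}

The monoids of Section 6 need infinitely many generators. To obtain a finite presentation, we spell the elements of $\F_{2}$ as reduced words. We then append high powers of a commuting element, so that in the limit the order compactification forgets the word.

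\subsection{The monoid}

Let $H:=\F(a,b)\times\langle c\rangle\cong\F_{2}\times\Z$. In this section, $s$ ranges over $\{a,a^{-1},b,b^{-1}\}$ and $t$ ranges over $\{e,a,a^{-1},b,b^{-1}\}$. Let $Q$ consist of the eight symbols $p_{t}$, $q$ and $r_{s}$, where $r_{s}=r_{s^{-1}}$. Put $\eta_{a}=a$, $\eta_{b}=b$ and $\eta_{a^{-1}}=\eta_{b^{-1}}=e$, so that $\eta_{s}=s\eta_{s^{-1}}$.

Let $P$ be the submonoid of $G:=H*\F(Q)$ generated by the $28$ blocks
\begin{gather*}
\alpha_{t,s}:=p_{t}sp_{s}^{-1}\quad(s\neq t^{-1}),\qquad m_{t}:=p_{t}q^{-1},\qquad y_{s}:=q\eta_{s}r_{s}^{-1},\\
k:=qcq^{-1},\qquad k_{s}=k_{s^{-1}}:=r_{s}cr_{s}^{-1}.
\end{gather*}
They satisfy the $20$ relations
\begin{equation}
\label{fprelations}
m_{t}y_{s}=\alpha_{t,s}m_{s}y_{s^{-1}}\quad(s\neq t^{-1}),\qquad ky_{s}=y_{s}k_{s}.
\end{equation}
Let $N$ be the set of words which avoid the left hand sides. Let $\clb$ be the set of elements represented by the non-empty linked words in $N$. Let $R_{t}$ be the set of reduced words in $\F(a,b)$ which do not begin with $t^{-1}$; thus $R_{e}=\F(a,b)$.

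\begin{lmma}
\label{fpnormal}
We have the following.
\begin{enumerate}
\item[(1)] Each element of $P$ is represented by a unique word in $N$, and the relations (\ref{fprelations}) present $P$.
\item[(2)] The elements of $\clb$ which end at $q$ are $k^{n}$ with $n\geq1$, and $p_{t}gc^{n}q^{-1}$ with $g\in R_{t}$ and $n\geq0$.
\item[(3)] Let $g\in\F(a,b)$, $n\geq1$ and $v\in Q$. Then $p_{e}gc^{n}v^{-1}\in\clb$ if and only if $v\in\{q,r_{a},r_{b}\}$.
\end{enumerate}
\end{lmma}
\begin{prf}
Each right hand side in (\ref{fprelations}) lies in $N$ and ends in a letter which may be followed by any letter. Hence, if a generator is prefixed to a word of $N$, at most one relation is needed to return to $N$. By induction, the relations reduce every word to a word in $N$.

We list the non-empty linked words in $N$. Those starting at $r_{s}$ are the powers of $k_{s}$. Those starting at $q$ are the powers of $k$ and the words $y_{s}k_{s}^{n}$. For $g\in R_{t}$, let $\alpha(t,g)$ be the linked word in the letters $\alpha$ which starts at $p_{t}$ and spells $g$. Let $t'$ be the last letter of the reduced word $tg$, with $t'=e$ if $tg$ is empty. The words starting at $p_{t}$ are
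\begin{align*}
\alpha(t,g)&=p_{t}\,g\,p_{t'}^{-1}&&(g\neq e),\\
\alpha(t,g)m_{t'}k^{n}&=p_{t}\,gc^{n}\,q^{-1}&&(n\geq0),\\
\alpha(t,g)m_{s}y_{s^{-1}}k_{s}^{n}&=p_{t}\,g\eta_{s^{-1}}c^{n}\,r_{s}^{-1}&&(n\geq0,\ s=t'\neq e).
\end{align*}
Consider the words in the last line which end at $r_{a}$. If $s=a$, the reduced word $tg\eta_{s^{-1}}=tg$ ends in $a$. If $s=a^{-1}$, then $tg\eta_{s^{-1}}$ is $tg$ with its last letter $a^{-1}$ removed, and so does not end in $a$. Thus $t$ and the label determine $s$, $g$ and $n$. Moreover, for $t=e$ every element of $\F(a,b)$ occurs as $g\eta_{s^{-1}}$. The same holds for $r_{b}$.

So the listed words represent distinct non-trivial elements, and (1) follows from Lemma \ref{blocks}. Statements (2) and (3) can be read off from the list.
\end{prf}

In particular, the elements of $P$ are exactly the products of elements of $\clb$ in which no two neighbours are linked, and this expression is unique.

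\subsection{The two algebras}

\begin{thm}
\label{fp}
The finitely presented monoid $P\subset(\F_{2}\times\Z)*\F_{8}$ has the following properties.
\begin{enumerate}
\item[(1)] $\Cl(P)$ is nuclear, $K_{0}(\Cl(P))=\Z[1]\cong\Z$ and $K_{1}(\Cl(P))=0$.
\item[(2)] $\Cr(P)$ is not nuclear.
\item[(3)] $K_{1}(\Cr(P))\neq0$.
\end{enumerate}
\end{thm}
\begin{prf}
(1) The set $N$ is a Markov set in the free group on the $28$ letters. Identify $\ell^{2}(P)$ with $\ell^{2}(N)$, and let $T_{\ell}$ denote the generators of $W(N)$. By the first paragraph of the preceding proof,
\[
V_{\ell}=T_{\ell}+\sum T_{\mu}T_{y_{s}}^{*},\qquad T_{\ell}=V_{\ell}\Big(1-\sum V_{y_{s}}V_{y_{s}}^{*}\Big).
\]
Both sums run over the relations in (\ref{fprelations}) of the form $\ell y_{s}=\mu$. So $\Cl(P)=W(N)$, and Proposition \ref{markov} applies. The ring $\clr$ is freely spanned by $1$ and the $\delta_{\ell}$, and $\partial\ell=\delta_{\ell}-1+\sum\delta_{y_{s}}$ with the same range of summation. The sum is empty when $\ell$ is one of the $y_{s}$. Hence $\partial$ is injective and its image is a complement to $\Z1$.

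\medskip
(2) Put $x_{n}:=m_{e}k^{n}=p_{e}c^{n}q^{-1}\in P$. Fix $\gamma\in G$ and write $q^{-1}\gamma=h_{0}\gamma'$, where $h_{0}\in H$ and the reduced word $\gamma'$ does not begin with an element of $H$. For $g\in\F(a,b)$,
\[
x_{n}(qgq^{-1})\gamma=p_{e}\,(gc^{n}h_{0})\,\gamma'.
\]
For large $n$, the exponent of $c$ in $gc^{n}h_{0}$ is positive, so the right hand side is reduced. By Lemma \ref{fpnormal}(3), it lies in $P$ if and only if the reduced word $\gamma'$ has the form $v^{-1}\gamma''$ with $v\in\{q,r_{a},r_{b}\}$ and $\gamma''\in P$. This condition depends neither on $g$ nor on $n$.

Therefore $x_{n}^{-1}P$ converges to a set $Y$ with $qgq^{-1}Y=Y$ for every $g\in\F(a,b)$. The point $X:=Y^{-1}=\lim P^{-1}x_{n}$ of $\Omega_{P^{-1}}$ is then fixed by the elements $qsq^{-1}=y_{s}y_{s^{-1}}^{-1}\in PP^{-1}$. These generate a non-abelian free group. By Lemma \ref{stabiliser}, $\Cl(P^{-1})\cong\Cr(P)$ is not nuclear.

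\medskip
(3) We use the mirror image of Section 5.2, in which operators act on the last letter, with $\clb$ as the alphabet. For $v\in Q$, the class $\Sigma_{v}$ consists of the blocks in $\clb$ which start at $v$, and $L_{v}$ consists of those which end at $v$. For a generator $\ell$ starting at $v$, let $d_{\ell}$ be the partial isometry on $\ell^{2}(\clb)$ which sends $\beta\in L_{v}$ to $\beta\ell\in\clb$. Let $C$ be generated by $J$ and the $d_{\ell}$. It preserves the classes and contains $1_{L_{v}}=d_{\ell}^{*}d_{\ell}$.

We have $V'_{\ell}=d_{\ell}+T_{\ell}$, so $\Cr(P)\subset\cla$. On $\ell^{2}(P)$, the projection $1_{L_{v}}$ is the join of the finitely many commuting projections $V'_{\ell}(V'_{\ell})^{*}$ with $\ell$ ending at $v$. So it lies in $\Cr(P)$. If the generator $\ell$ and the block $\beta$ start at $v$, then $d_{\ell}=V'_{\ell}1_{L_{v}}$ and $T_{\beta}=V'_{\beta}(1-1_{L_{v}})$. Hence $\Cr(P)=\cla$. By Proposition \ref{firstletter}, it suffices to show that $\kappa$ is not injective.

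Write $\varepsilon_{t}:=\varepsilon_{p_{t}}$ and $\omega_{t}:=\varepsilon_{t}+[1_{L_{p_{t}}}]$ in $K_{0}(C)$, so that $\kappa(p_{t})=\omega_{t}-[1]$. A block of $\clb$ ending at $p_{s}$ is, for a unique $t\neq s^{-1}$, either $\alpha_{t,s}$ or of the form $\beta\alpha_{t,s}$ with $\beta\in L_{p_{t}}$. Thus $\omega_{s}-\varepsilon_{s}=\sum_{t\neq s^{-1}}\omega_{t}$. Taking $s=a$ and $s=b$, we get
\[
\omega_{b}+\omega_{b^{-1}}=-\varepsilon_{a}-\omega_{e},\qquad\omega_{a}+\omega_{a^{-1}}=-\varepsilon_{b}-\omega_{e}.
\]
Consequently
\begin{equation}
\label{kernel}
\kappa(p_{a}+p_{a^{-1}}-p_{b}-p_{b^{-1}})=\varepsilon_{a}-\varepsilon_{b}.
\end{equation}

The initial projection of $d_{y_{s^{-1}}}^{*}d_{y_{s}}$ is the indicator function of
\[
Z_{s}:=\{\beta\in L_{q}:\beta qsq^{-1}\in\clb\}.
\]
By Lemma \ref{fpnormal}(2), $Z_{s}$ consists of all the blocks $p_{t}gc^{n}q^{-1}$ in $\clb$ except those with $t=s^{-1}$ and $g=e$. So $C$ contains the indicator function of
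\[
Z_{s}\setminus Z_{s^{-1}}=\{m_{s}k^{n}:n\geq0\}.
\]
On this set $d_{k}$ acts as the unilateral shift, and its defect is the projection onto $m_{s}\in\Sigma_{p_{s}}$. Hence $\varepsilon_{s}=0$ for every $s$. By (\ref{kernel}), $\kappa$ is not injective.
\end{prf}

\end{document}
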